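\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Theta functions of a single genus determine abelian Chern--Simons theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $(2+1)$-dimensional topological quantum field theory is abelian Chern--Simons theory of level $N$ as soon as its mapping class group representation in one positive genus, for instance genus one, is isomorphic to the representation on theta functions. For an arbitrary even lattice the same holds in each genus at least two, provided that the sphere has a one-dimensional space of states. We show that it can then fail in genus one.
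\end{abstract}

\maketitle

\section{Introduction}

Jacobi's transformation formulas say that the modular group acts on the $N$-dimensional space of theta functions of level $N$ through two matrices, a diagonal one and the discrete Fourier transform. Riemann's theta functions carry similar representations in every genus, and Weil \cite{weil} traced all of them back to the Heisenberg group. Abelian Chern--Simons theory assembles these representations into a topological quantum field theory (TQFT), whose invariants of 3-manifolds are Gauss sums \cite{moo}, \cite{deloup}, \cite{stirling}, \cite{gu}.

Gelca and Hamilton \cite[Theorem 4.8]{gh} proved that for even $N$ exactly one TQFT on cobordisms with embedded links has the following four properties.
\begin{enumerate}
\item In every genus, the space of states is the space of theta functions of level $N$.
\item In every genus, the extended mapping class group acts on it in the classical way.
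\item A handlebody containing a link is sent to the linking number skein of that link.
\item The 3-sphere containing a link is sent to a fixed multiple of the skein of that link.
\end{enumerate}
They stress that the theory ought to be regarded as a consequence of the action of the mapping class group. Their proof, however, rests on (3) and (4). These prescribe the invariants of all links, and the rest follows by surgery.

The main result of this paper, Theorem \ref{thm_main}, is that the action alone suffices, and that one genus of it is enough. \emph{A TQFT that satisfies (1) and (2) for a single $g\geq1$ is abelian Chern--Simons theory on all cobordisms without links.} In particular, the isomorphism class of Jacobi's pair of matrices determines the whole theory. We do not assume that the theory is unitary or that it comes from a modular category, and we assume nothing about the other spaces of states. Links are then pinned down by either one of (3) and (4).

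We also consider the theta functions of an arbitrary even lattice, that is, the Weil representations of an arbitrary finite quadratic module. Any one genus $g\geq2$ still determines the theory, once the sphere is known to have a one-dimensional space of states. Genus one does so for all cyclic modules, but not for all modules: Theorem \ref{thm_example} gives nonabelian gauge theories whose torus representation is a Weil representation.

The closest recent work is that of Galviz, who classifies abelian Chern--Simons theories by their quadratic modules \cite{galviz1} and recovers the module from the torus matrices $S$ and $T$ \cite{galviz2}. There the matrices are given in the basis of anyons, with the vacuum marked. For us they are given only up to conjugation, and the main difficulty is to locate the vacuum among the fixed vectors of $T$. For modular categories this is the reconstruction problem studied in low rank by Ng, Rowell, Wang and Wen \cite{nrww}. To our knowledge, both of our results in genus one are new even for modular categories. Chang, Ng and Wang \cite{cnw} characterize pointed modular categories by the triviality of their Torelli actions, and for Reshetikhin--Turaev theories the easiest case of our theorem, $g\geq3$, is close to their result. A general modular category is not determined by genus one even when the basis is given \cite{ms}.

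Section \ref{sec_abelian} recalls the abelian theories. In Section \ref{sec_torus} we derive from the axioms the facts about the torus that we need, and obtain a numerical test for a theory to be abelian. Section \ref{sec_main} contains the main theorem, and Section \ref{sec_example} the counterexamples.

\subsection*{Notation and conventions}

A TQFT $(\mathscr V,Z)$ is understood as in \cite[Definition 4.7]{gh} and \cite{turaev}. Surfaces carry Lagrangians, cobordisms and homeomorphisms carry integer weights, and raising a weight by one multiplies by the anomaly $a\in\CC^\times$. Cobordisms contain no links unless we say so, and unspecified weights are zero. We write $V_g$ for the space of states of the standard surface $\Sigma_g$, which is finite dimensional, and $\rho_g$ for the representation of the extended mapping class group on it. The invariant of a mapping torus is the corresponding trace up to a power of $a$, and $Z(\Sigma_g\times S^1)=\dim V_g$.

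\section{Theta functions and abelian theories} \label{sec_abelian}

Let $\mu$ and $\lambda$ be the meridian and longitude of $\Sigma_1$. In any TQFT, let $T$ be the operator on $V_1$ of the meridional twist that adds one to the framing of the core, and let $S$ be that of a quarter turn. We choose the direction of the turn so that
\begin{equation} \label{eqn_rel}
(ST)^3=a^{-1}S^2,
\end{equation}
and orient $\mu$ so that the turn takes $\lambda$ to $\mu$. The operator $C:=S^2$ is a central involution.

A \emph{finite quadratic module} is a finite abelian group $A$ with a function $q:A\to U(1)$ such that $q(-x)=q(x)$ and $b(x,y):=q(x+y)q(x)^{-1}q(y)^{-1}$ is a nondegenerate bicharacter. For $D=\pm|A|^{1/2}$, the associated pointed modular category gives a TQFT $Z_{A,q,D}$; see \cite{turaev}, \cite{deloup}, \cite{stirling}, \cite{galviz1}. We call these theories \emph{abelian}. They extend to cobordisms containing framed oriented links colored by $A$, and have the following properties.
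\begin{enumerate}
\item[(A1)] The anomaly is a root of unity, and $a^{-1}=D^{-1}\sum_xq(x)$. A link in $S^3$ with colors $x_r$ and linking matrix $(L_{rs})$ has invariant
\begin{equation} \label{eqn_link}
D^{-1}\prod_rq(x_r)^{L_{rr}}\prod_{r<s}b(x_r,x_s)^{L_{rs}}.
\end{equation}
\item[(A2)] The handlebodies with colored cores form a basis of $V_g=\CC[A]^{\otimes g}$. The Torelli group acts trivially, and a twist supported in one handle acts on the corresponding factor. In genus one,
\[ Te_x=q(x)e_x,\qquad Se_x=D^{-1}\sum_y\overline{b(x,y)}\,e_y. \]
\item[(A3)] If a mapping class of the torus sends $\lambda$ to $c\lambda$ and $\mu$ to $c^{-1}\mu$ modulo $2|A|$, then it acts by a scalar multiple of $G_c:e_x\mapsto e_{cx}$.
\end{enumerate}
The last property is an instance of the exact Egorov identity. For $D>0$ we write $Z_{A,q}$ for the theory and $W_g(A,q)$ for its representation in genus $g$, the \emph{Weil representation}. The theory of \cite{gh} is the case $A=\ZZ_N$, $q(x)=e^{\pi ix^2/N}$, with all links colored by $1$. The vectors $e_x$ are then the theta series.

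\section{The space of states of the torus} \label{sec_torus}

Throughout this section $Z$ is a TQFT with $\dim V_0=1$. Thus $Z(S^3)\neq0$, and $Z/Z(S^3)$ is multiplicative under connected sum. Lemma \ref{lem_ss} and Proposition \ref{prop_basis} are familiar for Reshetikhin--Turaev theories. We prove them because we have only the axioms at our disposal.

\subsection{Insertions}

Let $U$ be a handlebody inside a cobordism $M$. Give $\partial U$ the Lagrangian that dies in $U$, and give the complement of $U$ the weight for which gluing $U$ back returns $M$. We may then \emph{insert} any vector of $\mathscr V(\partial U)$ in place of $Z(U)$. Insertion is linear, isotopy invariant and compatible with nesting of handlebodies. To \emph{color} a framed oriented knot by $x\in V_1$ is to insert $x$ in its tubular neighborhood.

Let $v\in V_1$ be the vector of the solid torus, so that $Tv=Cv=v$. If a closed manifold $M$ of weight $w$ is obtained by surgery on a link $L$, then the gluing axiom gives, as in \cite{gh},
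\begin{equation} \label{eqn_surgery}
Z(M)=a^{w+\operatorname{sign}(L)}Z(S^3;\ L\text{ colored by }Sv).
\end{equation}
The same holds in the presence of a further colored link.

For an oriented simple closed curve $\gamma$ on a surface $\Sigma$, let $O_\gamma(x)\in\End\mathscr V(\Sigma)$ be the operator of the cylinder containing $\gamma$, with the surface framing and the color $x$. Operators of disjoint curves commute, and a mapping class conjugates the operator of a curve to that of its image. In particular $O_\mu(x)=SO_\lambda(x)S^{-1}$. A Dehn twist is a surgery, so $T=O_\mu(\tau)$, where $\tau$ is the vector of a reglued solid torus of suitable weight. An unknot colored by $\tau$ may be deleted at the cost of a full twist in the strands that it encircles.

For a compact oriented surface $X$, identify the boundary tori of $X\times S^1$ with $\Sigma_1$ so that $\lambda$ is the circle factor and $\mu$ is horizontal. The Maslov indices that occur in gluing such products vanish, because the Lagrangians are invariant under the reflection of $S^1$, which reverses the intersection form. Hence $X\mapsto Z(X\times S^1)$ is a two-dimensional TQFT, and $V_1$ is a commutative Frobenius algebra. The product $xy$ is the solid torus with two parallel cores colored by $x$ and $y$. The unit is $v$, and the counit $\epsilon(x)$ is the invariant of $S^2\times S^1$ with a fiber colored by $x$. Each $O_\gamma$ is an algebra homomorphism, $O_\lambda(x)$ is multiplication by $x$, and $C$ is an automorphism of the Frobenius algebra. If $h\in V_1$ is the handle element, then
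\begin{equation} \label{eqn_dim}
\dim V_g=\epsilon(h^g).
\end{equation}
In particular, $\dim V_g$ grows at most exponentially.

\subsection{Semisimplicity}

Let $F$ be a torus with one hole, and put $E:=\mathscr V(\partial(F\times[0,1]))\cong V_2$. Inserting two vectors in smaller copies of $F\times[0,1]$, one above the other, makes $E$ a unital associative algebra. Coloring a curve $\gamma\subset F$ gives an algebra homomorphism $\iota_\gamma:V_1\to E$.

The proof of the next lemma is the factorial growth argument of Etingof and Penneys \cite{ep}, applied to the holed torus, which Crane and Yetter \cite{cy} view as an object of a braided category.

\begin{lemma} \label{lem_ss}
The algebras $E$ and $V_1$ are semisimple.
\end{lemma}

\begin{proof}
For a framed oriented link $L\subset S^3$, form $M_L$ by replacing each tubular neighborhood $D^2\times S^1$ by $F\times S^1$. Elements of $E$ may be inserted along the circles like beads, and adjacent beads multiply. Let $t(x)$ be the invariant of the zero-framed unknot with one bead $x$. Here $M_L$ is the double of $F\times[0,1]$, and the complement of two beads is a cylinder. So the form $t(xy)$ is nondegenerate.

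Suppose that $x^2=0$ and $t(x)\neq0$. Choose a braid $\beta_s$ for each permutation $s$ of $n$ letters. Consider the $n!\times n!$ matrix of invariants of the closures of $\beta_s^{-1}\beta_{s'}$, with one bead $x$ on each of the $n$ strands. If $s\neq s'$, then some component carries two beads, and the entry vanishes. If $s=s'$, then the link is trivial, and the entry is a nonzero multiple of $t(x)^n$. The two braids are separated by a sphere meeting the link in $2n$ points, which becomes a surface of genus $2n$ in $M_L$. Up to powers of $a$ in its entries, the matrix therefore factors through $V_{2n}$. This gives $\dim V_{2n}\geq n!$, contradicting \eqref{eqn_dim}.

Thus $t$ vanishes on every ideal of square zero. By nondegeneracy such an ideal is zero, so $E$ is semisimple. A nonseparating curve $\gamma\subset F$ is a fiber of one summand of the double $\#^2(S^2\times S^1)$. Hence $t\circ\iota_\gamma$ is a nonzero multiple of $\epsilon$, and the same argument applies to $V_1$.
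\end{proof}

\subsection{A distinguished basis}

Let $\pi_k$, $k\in I$, be the primitive idempotents of $V_1$, and let $\chi_k$ be the corresponding characters. Put $h_k:=\chi_k(h)=\epsilon(\pi_k)^{-1}$, and define $k^*$ by $C\pi_k=\pi_{k^*}$.

\begin{proposition} \label{prop_basis}
The space $V_1$ has a basis $(v_k)_{k\in I}$, containing $v_0=v$, with the following properties. Write $v_iv_j=\sum_kN_{ij}^kv_k$ and $d_k:=\chi_0(v_k)$.
\begin{enumerate}
\item[(a)] $O_\mu(\pi_k)$ is the coordinate projection onto $\CC v_k$. Moreover $Tv_k=t_kv_k$ for some scalars $t_k$, and $Cv_k=v_{k^*}$.
\item[(b)] The matrix $S$ is symmetric and unitary, $S_{0k}$ is real, $d_k>0$, and
\[ S_{00}=Z(S^3),\qquad \chi_k(v_i)=S_{ik}/S_{0k},\qquad \overline{\chi_k(v_i)}=\chi_{k^*}(v_i),\qquad h_k=S_{0k}^{-2}=\sum_i|\chi_k(v_i)|^2. \]
\item[(c)] The numbers $(N_{ij}^k)^2$ are nonnegative integers. The $\chi_k(v_i)$ are algebraic integers, and all Galois conjugates of $|\chi_k(v_i)|^2$ are nonnegative.
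\item[(d)] $\sum_kN_{ij}^kt_kS_{0k}=t_it_j\overline{S_{ij}}$.
\item[(e)] If $h_o=\max_kh_k$, then no $\chi_o(v_i)$ vanishes, and $N_{ij}^k\chi_o(v_k)/(\chi_o(v_i)\chi_o(v_j))\geq0$. In particular, if $h_0$ is maximal then all $N_{ij}^k$ are nonnegative.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the symmetric bilinear form $\langle x,y\rangle:=\epsilon(x\,Cy)$. Up to a constant, $\langle Sx,y\rangle$ is the invariant of a Hopf link colored by $x$ and $y$. So $S$ is symmetric for this form. Choose square roots with $\sqrt{h_k}=\sqrt{h_{k^*}}$, and put $v_k:=\sqrt{h_k}\,S\pi_k$. These vectors are orthonormal and satisfy (a), and $S_{ik}=\chi_k(v_i)/\sqrt{h_k}$. A meridian inside the solid torus lies in a ball, so $v$ is a common eigenvector of the $O_\mu(x)$. Also $\langle v,v\rangle=\dim V_0=1$. Hence we can arrange that $v=v_0$ for an index $0=0^*$, and then $S_{0k}=1/\sqrt{h_k}$. An unknot in $S^3$ colored by $x$ has invariant $Z(S^3)\chi_0(x)$. Applying \eqref{eqn_surgery} to $S^2\times S^1$ gives $Z(S^3)=S_{00}$.

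Take a pants decomposition of a closed surface and color its curves by primitive idempotents. The product of the corresponding curve operators is an idempotent. Computing its trace in the two-dimensional TQFT, we find that
\begin{equation} \label{eqn_graph}
\prod_{\text{pants}}\epsilon(v_iv_jv_k)\ \text{ is the rank of this idempotent,}
\end{equation}
where the two sides of each curve carry dual labels. Now $N_{ij}^k=\epsilon(v_iv_jv_{k^*})=\epsilon(v_{i^*}v_{j^*}v_k)$. The double of a pair of pants thus shows that $(N_{ij}^k)^2$ is a nonnegative integer.

So the matrix $\mathsf N_i$ of multiplication by $v_i$ has totally real algebraic integer entries. Its transpose is $\mathsf N_{i^*}$. It follows that $\chi_k(v_{i^*})=\overline{\chi_k(v_i)}$, and that $|\chi_k(v_i)|^2$ is an eigenvalue of $\mathsf N_i^T\mathsf N_i$. This proves (c). It also gives $\overline S=CS=S^{-1}$. Since $h=\sum_iv_iv_{i^*}$, we have $h_k=\sum_i|\chi_k(v_i)|^2>0$. Giving all the square roots the sign of $\sqrt{h_0}$ completes the proof of (b).

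By (b), $N_{ij}^k=\sum_lS_{il}S_{jl}\overline{S_{kl}}/S_{0l}$. By \eqref{eqn_rel}, $S^{-1}TSv=a^{-1}T^{-1}Sv$ and $ST^{-1}S=aTS^{-1}T$. So the left side of (d) equals $a^{-1}(ST^{-1}S)_{ij}=t_it_j\overline{S_{ij}}$.

Multiplication by $h$ has the matrix with entries $\sum_{i,j}N_{ij}^kN_{ij}^l$. Let $\mathsf K$ be the symmetric matrix with entries $\sum_{i,j}|N_{ij}^kN_{ij}^l|$. Each term in the trace of a power of the first matrix is a product \eqref{eqn_graph}, and so is nonnegative. Hence the powers of the two matrices have equal traces, and the largest eigenvalue of $\mathsf K$ is $h_o$. With $x_k:=\chi_o(v_k)$ we obtain
\[ h_o^2=\sum_{i,j}\Big|\sum_kN_{ij}^kx_k\Big|^2\leq\sum_{i,j}\Big(\sum_k|N_{ij}^kx_k|\Big)^2=\sum_{k,l}\mathsf K_{kl}|x_k||x_l|\leq h_o^2. \]
Therefore $|x_ix_j|=\sum_k|N_{ij}^kx_k|$ for all $i,j$. Taking $j=i^*$ gives $|x_i|^2\geq N_{ii^*}^0=1$. The rest of (e) is the case of equality in the triangle inequality.
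\end{proof}

\subsection{A numerical test}

\begin{proposition} \label{prop_test}
If $Z(S^3)^{-2}=\dim V_1$, or if $\dim V_2\leq(\dim V_1)^2$, then $Z$ is isomorphic to an abelian theory.
\end{proposition}

\begin{proof}
Put $N:=\dim V_1$. We have $d_k^2=h_0/h_k$. By \eqref{eqn_dim}, $\sum h_k^{-1}=1$ and $\sum h_k=\dim V_2$, and all positive power sums of the $h_k$ are integers. In the first case the positive numbers $d_k^2$ have mean $1$. Their product $N^N/\prod h_k$ is a rational algebraic integer, hence at least $1$. So they all equal $1$. In the second case the Cauchy--Schwarz inequality gives the same conclusion.

By Proposition \ref{prop_basis}(c) and (e), each $N_{ij}^k$ is zero or at least $1$. Since $\sum_kN_{ij}^k=d_id_j=1$, the set $I$ is an abelian group with $v_iv_j=v_{i+j}$ and $-i=i^*$. By (a), (b) and (d), $k\mapsto t_k$ is a quadratic form on $I$ with the nondegenerate bicharacter $b(i,j)=\overline{\chi_j(v_i)}$. Put $D:=S_{00}^{-1}$.

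We claim that links in $S^3$ colored by the $v_k$ have the invariants \eqref{eqn_link}. Consider a disc pierced in the same direction by two strands colored $v_i$ and $v_j$. It meets the link exterior in a pair of pants. Coloring the two inner boundary curves by $\pi_i$ and $\pi_j$ changes nothing. If we also color the outer curve by $\pi_k$ with $k\neq i+j$, we get zero. Indeed, on the boundary of a thickening of the pants the three curves give an idempotent of rank $(N_{ij}^k)^2=0$. As $\tau=\sum t_k\pi_k$, a full twist of the two strands multiplies the invariant by $t_{i+j}=t_it_jb(i,j)$. The factor $t_it_j$ accounts for the change of framings. So the invariant behaves like \eqref{eqn_link} under changes of crossings and of framings. The two agree on zero-framed unlinks, which proves the claim.

By \eqref{eqn_surgery}, applied first to the unknot with framing one, $Z$ and $Z_{I,t,D}$ have the same anomaly and agree on all closed manifolds with colored links. In particular their spaces of states have the same dimensions. We conclude with the universal construction of \cite{bhmv}. For a surface $\Sigma$, form the matrix of invariants $Z(M'\circ M)$, where $M:\emptyset\Rightarrow\Sigma$ and $M':\Sigma\Rightarrow\emptyset$ contain colored links. By (A2), its rank is $\dim\mathscr V(\Sigma)$. Hence in both theories the vectors of the cobordisms $M$ span the space of states, and their linear relations are those among the columns of this matrix. Matching these vectors gives isomorphisms that commute with cobordisms, homeomorphisms and disjoint unions.
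\end{proof}

\section{The uniqueness of the topological quantum field theory} \label{sec_main}

We can now state the main result.

\begin{theorem} \label{thm_main}
Let $(A,q)$ be a finite quadratic module, and let $Z$ be a TQFT such that $\rho_g\cong W_g(A,q)$ for one $g\geq1$. Suppose that either
\begin{enumerate}
\item[(i)] $A$ is cyclic, or
\item[(ii)] $g\geq2$ and $\dim V_0=1$.
\end{enumerate}
Then $Z$ is isomorphic to $Z_{A,q}$.
\end{theorem}

\begin{corollary} \label{cor_links}
Let $N$ be even. Consider a TQFT on cobordisms with links that satisfies conditions (1) and (2) of the introduction for one $g\geq1$. On cobordisms without links it is isomorphic to the theory of \cite{gh}. If it also satisfies (4), or satisfies (3) in genus $g$, then it is isomorphic to that theory on all cobordisms.
\end{corollary}

\begin{remark}
Genus zero does not suffice, since it does not see $N$. Some condition on links is needed for the last assertion, since coloring all links by any fixed vector of $V_1$ extends a TQFT to cobordisms with links. Finally, the projective class of $\rho_1$ does not suffice. For $N=2$, conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ takes $(S,T)$ to $(-\overline S,i\overline T)$, so this class does not distinguish $q$ from $\overline q$.
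\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $N:=|A|$. The anomaly of $Z$ is read off from $\rho_g$, so it is that of $Z_{A,q}$, and $|a|=1$. We first show that $\dim V_0=1$ in case (i). We then verify the test of Proposition \ref{prop_test}, which takes four steps in genus one and one step in higher genus. Finally we identify the quadratic module.

\subsubsection*{The sphere}

Let $A=\ZZ_N$. Then $q(x)=q(1)^{x^2}$, and $q(1)^2=b(1,1)$ has order $N$. So $H:=\{x:q(x)=1\}$ is a subgroup. Let $f$ be its order. The bicharacter is trivial on $H$, so $H\subset H^\perp=fA$ and $f^2\mid N$. On $\CC[A]$, let $P_H$ be the projection onto the fixed space $\CC[H]$ of $T$, and let $\Pi$ be the average of the translations by elements of $H$. Then
\begin{equation} \label{eqn_rankone}
P_HSP_H=fN^{-1/2}\,\Pi P_H,
\end{equation}
and this operator has rank one.

Let $\alpha:V_0\to V_g$ be the map of the handlebody with a ball removed, and let $\alpha':V_g\to V_0$ be that of its mirror image. Both are invariant under the $g$ meridional twists, so $\alpha=P_H^{\otimes g}\alpha$ and $\alpha'=\alpha'P_H^{\otimes g}$. The Heegaard splitting of $S^3$ shows that $\alpha'S^{\otimes g}\alpha$ is a nonzero multiple of the identity. Hence $\dim V_0\leq1$. The identity of $V_g\neq0$ factors through $V_g\otimes V_0$, so $\dim V_0=1$.

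\subsubsection*{Genus one: Galois symmetry}

In this step and the next three, $A=\ZZ_N$ and $g=1$. Give $V_1$ the Hermitian product $(\cdot\,|\,\cdot)$ in which the $v_k$ are orthonormal. Both $S$ and $T$ are unitary, so we may identify $V_1$ with $\CC[A]$ by a unitary intertwiner. The product on $V_1$ remains the one from Section \ref{sec_torus}; we do not know that it is the product of the group algebra.

Put $n:=2N$. Let $c$ be a unit modulo $n$, and let $\sigma$ be any automorphism of $\CC$ that raises the $n$th roots of unity to the power $c$. We claim that there is a permutation $i\mapsto ci$ of $I$ with
\begin{equation} \label{eqn_galois}
G_cv_i\in U(1)\,v_{ci},\qquad\sigma\big(|S_{ij}|^2\big)=|S_{ci,j}|^2.
\end{equation}
This is a weak form of the Galois symmetry of modular data \cite{cg}, \cite{bantay}, \cite{dln}. Like Bantay's argument with permutation orbifolds, our proof uses cyclic covers.

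Let $X$ be a closed surface of genus two, with disjoint oriented curves $\delta_1,\delta_2$ whose complement is connected. Place operators $R_1,R_2\in\End V_1$ on the tori $\delta_r\times S^1$ of $X\times S^1$. The two-dimensional TQFT evaluates the result as
\begin{equation} \label{eqn_twotori}
\sum_kh_k\tr\big(R_1O_\lambda(\pi_k)\big)\tr\big(R_2O_\lambda(\pi_k)\big).
\end{equation}
Here $O_\lambda(\pi_k)$ is the orthogonal projection onto $S^{-1}v_k$. Choose an integer $\bar c$ with $c\bar c\equiv1\pmod n$, and let $\gamma:=n\mu+\bar c\lambda$. Take a mapping class sending $\lambda$ to $\gamma$. After composing it with a power of the twist along $\gamma$, we may assume that it is diagonal modulo $n$. By (A3), $O_\gamma(\pi_i)$ is then the orthogonal projection onto $G_{\bar c}S^{-1}v_i=S^{-1}G_cv_i$. Take $R_1=O_\gamma(\pi_i)$, and either $R_2=O_\mu(\pi_j)$ or $R_2=R_1$. With $u_k:=|(v_k\,|\,G_cv_i)|^2$, the value $Z(c)$ of \eqref{eqn_twotori} is respectively
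\[ \sum_ku_k|\chi_k(v_j)|^2\qquad\text{or}\qquad\sum_ku_k^2h_k. \]

Choose a map $\phi:X\to\mathbb R/\ZZ$ that is an orientation preserving homeomorphism on $\delta_1$. On $\delta_2$, let it be constant in the first case and an orientation preserving homeomorphism in the second. Let $\widetilde X:=\{(x,s)\in X\times\mathbb R/\ZZ:ns=\phi(x)\}$, with deck transformation $s\mapsto s+1/n$. The map $(x,y)\mapsto ny-\bar c\phi(x)$ fibers $X\times\mathbb R/\ZZ$ over the circle. Setting $y=\bar cs$ identifies the fiber with $\widetilde X$, and the monodromy with the $c$th power of the deck transformation. The fiber meets $\delta_r\times S^1$ transversally, in $\gamma$ or in $n$ parallel copies of $\mu$. Since the colors are idempotents,
\[ Z(c)=|\tr(\Phi^cR)|. \]
Here $\Phi$ is the operator of the deck transformation on $\mathscr V(\widetilde X)$, and $R$ is the product of the curve operators on all lifts of $\delta_1$ and $\delta_2$. The idempotent $R$ commutes with $\Phi$ and does not depend on $c$. After rescaling $\Phi$ by a number of modulus one, we have $\Phi^n=1$. So $\tr(\Phi R)$ is a sum of $n$th roots of unity, and $Z(c)^2=\sigma(Z(1)^2)$. By Proposition \ref{prop_basis}(c), $Z(c)=\sigma(Z(1))$. That is,
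\[ \sigma\big(|\chi_i(v_j)|^2\big)=\sum_ku_k|\chi_k(v_j)|^2,\qquad\sigma(h_i)=\sum_ku_k^2h_k. \]
Summing the first identity over $j$ and subtracting the second gives $\sum_ku_k(1-u_k)h_k=0$. As $\sum u_k=1$, exactly one $u_k$ is nonzero. This proves \eqref{eqn_galois}.

Since $v\in\CC[H]$, equation \eqref{eqn_rankone} gives $S_{00}>0$ and $(Sv\,|\,G_cv)=(Sv\,|\,v)$. All $S_{0k}$ are therefore positive, and
\begin{equation} \label{eqn_orbit}
G_cv=v_{c0},\qquad d_{c0}=1,\qquad h_{c0}=h_0.
\end{equation}

\subsubsection*{Genus one: positivity}

We show that $h_0$ is maximal. If $|\chi_{c0}(v_j)|=d_j$ for all $c$ and $j$, then all $h_j$ are rational by \eqref{eqn_galois}. In that case $h_0/h_j=d_j^2$ is a positive integer, and we are done.

Otherwise there is an index $z=c0$ with $|\chi_z(v_j)|\neq d_j$ for some $j$. As in \cite{hr}, we exploit the scarcity of self-dual indices. There are $\tr C\leq2$ of them, and $z$ is one because $G_c$ commutes with $C$. So $\chi_0$ and $\chi_z$ are the only characters that are real on the basis. Regard characters as functions on $I$. Let $h_o$ be maximal, and put $\beta:=\overline{\chi_o}/\chi_o$. By Proposition \ref{prop_basis}(e), $\beta(i)\beta(j)=\beta(k)$ whenever $N_{ij}^k\neq0$. Hence multiplication by $\beta$ permutes the characters and preserves the numbers $h_k$. Since $\chi_0$ has no zeros, $\beta$ has finite order. If the order were even, a power $\beta'$ of order two would give a real character $\beta'\chi_0\neq\chi_0$. This would be $\chi_z$, contrary to the choice of $z$. So $\beta=\beta'^2$ for some power $\beta'$ of $\beta$. Then $\beta'\chi_o$ is real, and $h_o\in\{h_0,h_z\}=\{h_0\}$.

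Thus $h_0$ is maximal, and all $N_{ij}^k$ are nonnegative. For any $z=c0$ we have $z=z^*$ and $1=d_z^2=\sum_kN_{zz}^kd_k$, so $v_z^2=v$. Hence $\chi_j(v_z)=\pm1$, that is, $|S_{zj}|=S_{0j}$. By \eqref{eqn_galois}, all $S_{0j}^2$ are rational.

Let $J:=\{j:t_j=1\}$, so that the $v_j$ with $j\in J$ form a basis of $\CC[H]$. For $i,j\in J$, the rank one property \eqref{eqn_rankone} gives $S_{ij}=d_id_jS_{00}$. By Proposition \ref{prop_basis}(d),
\[ \sum_kN_{ij}^kd_kt_k=d_id_j=\sum_kN_{ij}^kd_k. \]
By positivity, only indices $k\in J$ occur. So $\CC[H]$ is a subalgebra of $V_1$.

\subsubsection*{Genus one: invariance of the vacuum}

Let $\Gamma$ be the group of units modulo $n$ that are congruent to $\pm1$ modulo each prime power dividing $N$. If $q(x)=q(y)$, then $f^2\mid x^2-y^2$. So each prime power dividing $f$ divides $x-y$ or $x+y$, and $x,y$ lie in the same $\Gamma$-orbit in $A/fA=\ZZ_f$. For a $\Gamma$-invariant set $Y\subset\ZZ_f$, let $P_Y$ be the projection onto the span of the $e_y$ with $y\bmod f\in Y$. We have just seen that it is a function of $T$. So it is the projection onto the span of the $v_k$ with $k$ in some set $I_Y$, and $S^{-1}P_YS$ is multiplication by an element of $V_1$. In particular this holds for $\Pi$, and for the average $\Pi'$ of the translations by the odd part $H'$ of $H$.

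We claim that $G_cv=v$ for $c\in\Gamma$. Replacing $c$ by $-c$, we may assume that $c\equiv1$ modulo the largest power of two dividing $N$. Write $G_cv=v_z$, and let $K$ be multiplication by $v_z$. Multiplication by $c$ preserves each coset of $H'$ in $H$. So $\Pi'v_z=\Pi'v$, and hence $\Pi'K=\Pi'$.

The matrix $K$ is a symmetric involution with nonnegative entries, so it permutes the basis. If $Kv_k=v_l$, then $d_l=d_k$. Since $t_z=1$, Proposition \ref{prop_basis}(d) gives $t_l=\chi_k(v_z)t_k$. Let $\Delta$ be the diagonal matrix of the signs $\chi_k(v_z)$, and let $m$ be the odd part of $N$. Then $T^mKT^{-m}=K\Delta$, while $T^m$ commutes with the translations by $H'$. So $\Pi'K\Delta=\Pi'$. It follows that $\Pi'\Delta=\Pi'$, and therefore $\Pi\Delta=\Pi$. By \eqref{eqn_rankone}, $\Pi$ is multiplication by a positive multiple of $\sum_{j\in J}d_jv_j$. Thus $\Pi v_k\neq0$ for every $k$. Hence $\Delta=1$ and $v_z=v$, as claimed.

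\subsubsection*{Genus one: the invariant of the 3-sphere}

The subalgebra $\CC[H]$ has $f$ primitive idempotents $\pi_B=\sum_{l\in B}\pi_l$, where the \emph{blocks} $B$ partition $I$. The vectors
\[ S\pi_B=\sum_{l\in B}S_{0l}v_l \]
form a basis of $S\,\CC[H]$, which is the space of functions on $A/fA$. The blocks are the minimal supports of nonzero vectors in this space, so each $G_c$ permutes them by \eqref{eqn_galois}. For $c\in\Gamma$, the operator $G_c$ fixes $Sv=\sum_BS\pi_B$, and hence permutes the vectors $S\pi_B$ themselves.

Let $Y$ be a $\Gamma$-orbit in $\ZZ_f$. Since $P_Y$ preserves $S\,\CC[H]$, the set $I_Y$ is a union of blocks. Their vectors $S\pi_B$ span the functions on $Y$, among which only the constants are $\Gamma$-invariant. So \emph{$\Gamma$ acts transitively on the blocks in $I_Y$}. Note that $B_0:=I_{\{0\}}$ is a single block, fixed by all units.

Choose $k$ with $t_k=q(1)$, and consider two probability measures on $I$:
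\[ \nu(B):=\sum_{l\in B}|S_{lk}|^2,\qquad\nu_0(B):=\sum_{l\in B}S_{l0}^2. \]
The vector $v_k$ is a combination of those $e_y$ with $q(y)=q(1)$. Every such $y$ generates $A$, so $q(y+x)=q(y)b(x,y)\neq q(y)$ for $0\neq x\in H$. Thus $v_k$ is orthogonal to all its nontrivial translates by $H$. The operator $S^{-1}P_YS$ is a combination of translations by $H$ in which the identity has coefficient $|Y|/f$. Therefore
\begin{equation} \label{eqn_mass}
\nu(I_Y)=|Y|/f.
\end{equation}
By \eqref{eqn_galois}, $\sigma(\nu(B))=\nu(cB)$, while $\nu_0(cB)=\nu_0(B)$ is rational. Transitivity and \eqref{eqn_mass} now show that $\nu(B)>0$ for every block.

Put $w:=\sum_{j\in J}N_{kk^*}^jv_j$, the orthogonal projection of $v_kv_{k^*}$ onto $\CC[H]$. For $l\in B$,
\[ \chi_l(w)\,\nu_0(B)=\epsilon(w\pi_B)=\epsilon(v_kv_{k^*}\pi_B)=\nu(B). \]
So $\nu(B)/\nu_0(B)$ is a positive algebraic integer. The product of these ratios over an orbit of blocks under the group of all units is Galois invariant, hence at least $1$. Their mean is then at least $1$ too. As $\nu_0$ is constant on the orbit, the $\nu$-mass of each orbit is at least its $\nu_0$-mass. Both measures have total mass one, so equality holds for every orbit. In particular $(v\,|\,\Pi v)=\nu_0(B_0)=\nu(B_0)=1/f$. By \eqref{eqn_rankone},
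\[ Z(S^3)=S_{00}=fN^{-1/2}(v\,|\,\Pi v)=N^{-1/2}. \]
Proposition \ref{prop_test} shows that $Z$ is abelian.

\subsubsection*{Higher genus}

Now let $A$ be arbitrary, with $\dim V_0=1$. Suppose first that $g\geq3$. The gluing map of a genus three Heegaard splitting of the 3-torus preserves the Lagrangian of the handlebody. The handlebody group surjects onto the stabilizer of this Lagrangian in the symplectic group, so we may take the gluing map in the Torelli group. After stabilization, the 3-torus and $\#^3(S^2\times S^1)$ have genus $g$ splittings that differ by a Torelli element. Their invariants thus have the same modulus. This says that $\dim V_1=Z(S^3)^{-2}$, and $Z$ is abelian.

Suppose that $g=2$. Let $\gamma,\gamma'\subset F$ be curves meeting once. Map the free algebra on $x,x'$ to $E$ by $x\mapsto\iota_\gamma(\tau)$ and $x'\mapsto\iota_{\gamma'}(\tau)$. Left and right multiplication by these elements are the Dehn twists on the top and bottom of $F\times[0,1]$, with weights independent of the theory. By hypothesis and (A2), the bimodule $E$ is therefore a tensor product $W'\otimes W''$ of a left and a right module of dimension $N$. On $W'$ the generators act as $T$ and $S^{-1}TS$ of $Z_{A,q}$, up to roots of unity. By \eqref{eqn_rel} and (A1), $TS^{-1}TS=a^{-1}S^{-1}T^{-1}$ has finite order and trace $a^{-2}$.

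By Lemma \ref{lem_ss}, $E=\bigoplus_jM_j\otimes M_j^*$, where the $M_j$ are the simple $E$-modules. Let $m_j$ be the vector of composition multiplicities of $M_j$ over the free algebra, and let $m'$ be that of $W'$. Comparing the composition factors of the bimodule, we see that the column space of $\sum_jm_jm_j^T$ is spanned by $m'$. Hence $m_j=r_jm'$ with $r_j$ a positive rational number. The trace of $xx'$ on $M_j$ is a sum of roots of unity, and it equals $r_j$ times a root of unity. So $r_j$ is an integer, and $\dim M_j\geq N$. Since $\dim E=N^2$, the algebra $E$ is simple. Insertion in a collar of the torus $F\cup D^2$ makes $V_1$ a nonzero unital $E$-module. Thus $\dim V_2\leq(\dim V_1)^2$, and $Z$ is abelian.

\subsubsection*{Identification of the quadratic module}

In all cases $Z\cong Z_{A',q',D}$ with $|A'|=N$. Restricting $\rho_g$ to one handle gives $N^{g-1}$ copies of $\rho_1$, so $\rho_1\cong W_1(A,q)$. If $A$ is cyclic, pick $y\in A'$ with $q'(y)=q(1)$. Then $b'(y,y)$ has order $N$, so $1\mapsto y$ is an isometry.

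In general, by (A3) the character of $\rho_1$ determines the order of the kernel of $c-1$ for each unit $c$ modulo $2N$. These orders determine the group. The character also determines the Gauss sums $\tr T^m=\sum_xq(x)^m$, and hence those of each primary component. The group and these sums form a complete system of invariants of the bicharacter \cite{wall}, \cite{kk}. The bicharacter and $\sum_xq(x)$ determine $q$ up to isomorphism \cite[Theorem 1.11.3]{nikulin}. So $(A',q')\cong(A,q)$. Finally, $D$ is determined by the anomaly through (A1), so $D>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_links}]
The first assertion is case (i) of the theorem. By the gluing axiom, a link is then evaluated by coloring all its components with the vector $w\in\CC[\ZZ_N]$ of the solid torus containing its core. Condition (3), applied to links lying in a ball, implies (4). So assume (4).

Normalized by $Z(S^3)$, the Hopf link pairing of $w^i$ with $w^j$ is $\zeta^{ij}$ for all $i,j\geq0$, where $\zeta=b(1,1)$ has order $N$. Hence the powers of $w$ span $\CC[\ZZ_N]$, and pairing with $w$ is a character of this algebra. So $w=e_x$ for some $x$. The unknot with framing one gives $q(x)=q(1)$. Multiplication by $x$ is thus an isometry of $\ZZ_N$. It induces an automorphism of the abelian theory that takes $e_1$ to $w$.
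\end{proof}

\section{Nonabelian theories with a Weil representation in genus one} \label{sec_example}

It remains to show that $g\geq2$ cannot be replaced by $g\geq1$ in case (ii).

\begin{theorem} \label{thm_example}
For every prime $p\geq5$ there are an integer $n$ and a Dijkgraaf--Witten theory that is not abelian, but for which $\rho_1$ is the Weil representation of the hyperbolic form on $\FF_p^{2n}$.
\end{theorem}

The gauge group will be built from the following combinatorial data. Put $P:=p^2$. A \emph{system} consists of a finite $\FF_p$-vector space $B=\bigoplus_iB_i$, a finite set $\Omega$, and subsets $\Omega_i\subset\Omega$. For $y\in B$, let $\Omega(y)$ be the union of the $\Omega_i$ with $y_i\neq0$. The \emph{value} $\phi$ and the \emph{height} $\eta$ of the system are defined by
\[ \phi:=\sum_{y\in B}P^{-|\Omega(y)|},\qquad P^\eta:=|B|\,P^{-|\Omega|}. \]

\begin{lemma} \label{lem_system}
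There are a system and an integer $k$ such that:
\begin{enumerate}
\item[(a)] $1+(p^2+p+1)(\phi-1)=p^k$;
\item[(b)] one summand of $B$ is a field $\FF_Q$ whose subset is all of $\Omega$, and $p^{|\Omega|}\geq Q^4$;
\item[(c)] $p^k<|B|^3<p^kQ^8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding an unused point to $\Omega$ lowers the height by one and preserves the value. In a disjoint union of two systems, values multiply and heights add. To \emph{stack} a second system on a first, form the disjoint union and add the whole ground set of the first to every subset of the second. Heights again add, and the value becomes $\phi_1+P^{\eta_1}(\phi_2-1)$. In particular, we can lower a system to height $e$ and stack on it a single summand $\FF_{P^j}$ with empty ground set. This adds $P^e(P^j-1)$ to the value and leaves the height at $e+j$. For $j=1$ we call this a \emph{step at height $e$}. The empty system has value $1$ and height $0$.

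Fix $r\geq5P$ with $r\equiv1\pmod{P-1}$. Then $R:=(P^r-1)/(P-1)$ is also congruent to $1$. Let $s$ be large, and put $Q:=P^{sr}$. Build one system from the empty one by $(R-1)/(P-1)$ steps at height $0$; its value is $R$. Build another by making, for $j=1,\dots,8s$ in turn, $P-1$ steps at height $-jr$ if $j\leq7s$, and $P-2$ such steps if $j>7s$. The disjoint union of the two has height $2-8sr$ and value
\[ R+(P^r-1)\Big((P-1)\sum_{j=1}^{8s}P^{-jr}-\sum_{j=7s+1}^{8s}P^{-jr}\Big)=R+P-1-Q^{-8}(P-1)-Q^{-8}(Q-1). \]
Make one step at height $-8sr$, and then stack $\FF_Q$ at height $-8sr$. The value is now $R+P-1$. Finally, stack the result on a system made of $n_0$ steps at height $0$ and lowered to height $0$. This gives $\phi=R+(n_0+1)(P-1)$.

If $6\mid k$, then $(p^k-1)/(p^2+p+1)$ is a multiple of $P-1$. So we can choose $k$ and $n_0$, independently of $s$, to satisfy (a). Write $B=B'\oplus\FF_Q$. By construction $|B'|P^{-|\Omega|}=Q^{-8}$, which gives (b). The number of steps is at most $8sP$ plus a constant independent of $s$. Since $24P<5r$, for large $s$ we have $|B'|^3<Q^5$ and $p^k<Q^3$. This gives (c).
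\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_example}]
A finite group $G$ with a $U(1)$-valued 3-cocycle $\omega$ gives a TQFT with $a=1$ and $\dim V_0=1$ \cite{dw}, \cite{fq}. For a closed connected manifold,
\[ Z(M)=|G|^{-1}\sum_{\varphi:\pi_1M\to G}\langle\varphi^*\omega,[M]\rangle. \]
Suppose that $G$ has exponent $p$ and that $\omega$ is trivial on abelian subgroups. Then $T^p=1$. The kernel of $\rho_1$ is a congruence subgroup whose level is the order of $T$ \cite{ns}, so $\rho_1$ factors through $SL_2(\FF_p)$. If a mapping class does not have the eigenvalue $1$ modulo $p$, then its mapping torus has $H_1(M;\FF_p)=\FF_p$. There are then $|G|$ homomorphisms $\varphi$, all with cyclic image, and the trace is $1$. Every other mapping class is conjugate modulo $p$ to a power of the twist, and the nontrivial powers of $T$ have Galois conjugate traces. So $\rho_1$ is determined by $\dim V_1$ and $\tr T$. The hyperbolic form on $\FF_p^{2n}$ gives the untwisted theory of $\FF_p^n$. It therefore suffices to find a nonabelian example with
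\begin{equation} \label{eqn_target}
\dim V_1=p^{2n},\qquad\tr T=p^n.
\end{equation}

\subsubsection*{The group}

Take the system of Lemma \ref{lem_system}, and put $U:=B\oplus\FF_p^\Omega$. Let $\Lambda$ be the quotient $\bigwedge^2B\oplus\bigoplus_iB_i\otimes\FF_p^{\Omega_i}$ of $\bigwedge^2U$. Let $G:=U\times\Lambda$, with the product
\[ (u,z)(u',z')=(u+u',\,z+z'+\tfrac12u\wedge u'). \]
This group has exponent $p$ and nilpotency class two.

In a commuting triple the three $B$-components are collinear. If they all vanish, there is no further condition. Otherwise they are $(s_1y,s_2y,s_3y)$, where $s\in\FF_p^3$ and $y\in B$ are nonzero and determined up to a scalar. The remaining condition is that for each point of $\Omega(y)$ the three corresponding coordinates form a multiple of $s$. This has probability $P^{-|\Omega(y)|}$. By (a), the proportion of commuting triples is $p^k/|B|^3$. So for every $\omega$ as above,
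\[ \dim V_1=p^k|G|^2/|B|^3. \]
The mapping torus of the twist has as fundamental group the integral Heisenberg group, which is the free group of class two on two generators. Hence $\tr T=|G|$ for trivial $\omega$.

\subsubsection*{The cocycle}

Write the Heisenberg group over a $\ZZ[1/6]$-algebra as the set of pairs $(u,z)$, with $u$ a two-component vector and with the product $(u+u',z+z'+\frac12\det(u,u'))$. Left translations are affine maps of determinant one. So the volume of a simplex,
\[ \mathrm{vol}(x_0,x_1,x_2,x_3):=\tfrac16\det(x_1-x_0,\,x_2-x_0,\,x_3-x_0), \]
is a homogeneous 3-cocycle. It vanishes on abelian subgroups, since these lie in planes. Its value on the fundamental class of the integral Heisenberg group is the signed covolume $\pm1$, as one sees over $\mathbb R$. The homomorphism sending the generators to $(u,z)$ and $(u',z')$ is given by a linear map of determinant $\det(u,u')^2$. The pullback of $\mathrm{vol}$ along it therefore evaluates to $\pm\det(u,u')^2$, with a fixed sign.

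Let $\ell:G\to\FF_Q$ be the projection onto the distinguished summand of $B$. By (b) there is a linear surjection $(\ell_1,\dots,\ell_4):\FF_p^\Omega\to\FF_Q^4$. Also by (b), $\FF_Q\otimes\FF_p^\Omega$ is a summand of $\Lambda$. So each pair $(\ell,\ell_j)$ lifts to a homomorphism $\varphi_j$ from $G$ to the Heisenberg group over $\FF_Q$. Choose a nontrivial additive character $\psi$ of $\FF_Q$, and elements $c_1,\dots,c_4\in\FF_Q^\times$ whose product is not a square. Put
\[ \omega:=\psi\Big(\sum_jc_j\,\varphi_j^*\mathrm{vol}\Big). \]
This cocycle is trivial on abelian subgroups. For it, $\tr T/|G|$ is the mean over $x,x'\in G$ of
\[ \psi\Big(\pm\sum_jc_j\big(\ell(x)\ell_j(x')-\ell(x')\ell_j(x)\big)^2\Big). \]
When $\ell(x)=\ell(x')=0$ this equals $1$. For any other value of this pair, the four quantities being squared are uniformly distributed on $\FF_Q^4$. The mean is then a product of four normalized Gauss sums, and equals $-Q^{-2}$. Therefore
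\[ \tr T=|G|\,Q^{-2}\big(1-(Q^2-1)Q^{-2}\big)=|G|\,Q^{-4}. \]

\subsubsection*{Conclusion}

In both the untwisted and the twisted theory, $\dim V_1$ and $\tr T$ are powers of $p$. The ratio $\dim V_1/(\tr T)^2$ is $p^k/|B|^3$ in the first and $p^kQ^8/|B|^3$ in the second. By (c), one is a negative and the other a positive power of $p$. So a tensor product of $m$ untwisted and $m'$ twisted copies, for suitable $m,m'>0$, satisfies \eqref{eqn_target}. It is a Dijkgraaf--Witten theory of $G^{m+m'}$ of the kind considered above. It is not abelian, because
\[ Z(S^3)^{-1}=|G|^{m+m'}>|G|^{m+m'}Q^{-4m'}=(\dim V_1)^{1/2}. \qedhere \]
\end{proof}

\begin{remark}
These examples are unitary, and they come from the nonpointed modular categories of representations of twisted Drinfeld doubles. By Theorem \ref{thm_main}, their representations differ from the Weil representations in every genus $g\geq2$. The integer $n$ that we obtain is very large, and we have not determined which noncyclic modules are still recognized in genus one.
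\end{remark}

\end{document}
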